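\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bS}{\bar S}
\newcommand{\bb}{\bar\beta}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}[thm]{Step}

\title{The Calabi problem for Casagrande--Druel Fano 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We decide K-semistability and K-polystability for every smooth Casagrande--Druel Fano 4-fold. The K-semistable ones form 35 families. In 33 of them all members are K-polystable, and in the other two we determine the K-polystable members. We also show that, in every dimension at least four, a K-semistable Fano manifold with Lefschetz defect 3 and Picard number 5 is a product.
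\end{abstract}
\maketitle

\section{Introduction}

A smooth complex Fano variety carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,Ti}. The Calabi problem asks which varieties in a given class have this property. The answer is known for del Pezzo surfaces and for the general member of each family of Fano 3-folds \cite{Ar}. Fano 4-folds are not classified, but those with large Lefschetz defect $\delta$ have explicit descriptions \cite{Ca,CRS}.

Romano and Secci \cite{RS} solved the problem for 4-folds with $\delta\geq3$. For $\delta=2$ they studied Casagrande--Druel 4-folds \cite{CD,Se,Pa}. These are conic bundles over a Fano 3-fold $Z$, determined by a smooth irreducible surface $R\subset Z$ and a decomposition $R\sim D_1+D_2$. Of the 175 families they consider, they find 5 K-polystable and 132 K-unstable, and leave 38 open. When the $D_i$ are proportional to $K_Z$, the problem was studied in \cite{CDFKM} and reduced to a log Fano pair by Mallory \cite{Ma}. This applies to twelve of the families below.

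Our main result treats all families, with no generality assumption on $Z$ or $R$.

\begin{thm}\label{main}
Let $X$ be the smooth Casagrande--Druel Fano 4-fold given by $(Z;R,D_1,D_2)$.
\begin{itemize}
\item[(i)] $X$ is K-semistable if and only if $(Z;D_1,D_2)$ is one of the 35 types in Table \ref{t1}. These give 35 distinct families with $\delta=2$.
\item[(ii)] For the 33 types not marked with $*$, $X$ is always K-polystable.
\item[(iii)] For the two marked types, let $\pi\colon Z\to\pr^1\times\pr^1$ be the $\pr^1$-bundle on whose fibers $R$ has degree $2$, and let $\Sigma$ be the finite set of points whose fiber lies in $R$. Then $X$ is K-polystable if and only if
\begin{equation}\tag{$*$}
\text{for each $q\in\Sigma$, some $q'\in\Sigma$ differs from $q$ in both coordinates.}
\end{equation}
In both families $(*)$ holds for the general member and fails for some members.
\end{itemize}
\end{thm}

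We also extend \cite[Theorem 1.1]{RS} to all dimensions, for the smallest Picard number allowed by $\delta=3$.

\begin{thm}\label{main2}
Let $X$ be a smooth Fano variety with $\dim X\geq4$, $\delta_X=3$ and $\rho_X=5$. Then $X$ is K-semistable (resp.\ K-polystable) if and only if it is the product of the del Pezzo surface of degree $6$ and a K-semistable (resp.\ K-polystable) Fano manifold.
\end{thm}

Our proof does not use the lists of families in \cite{Pa,RS}. We find 44 types passing the test of \cite[Theorem 1.2]{RS}, whereas 43 families are listed there. The difference occurs for $D_1=D_2$ and $\rho_X\geq4$, where we have 30 types instead of 29. We therefore derive our list directly from the Mori--Mukai classification.

\medskip\noindent\textbf{Outline of the paper.}
Section \ref{prelim} recalls the tools. Section \ref{CD} reduces the problem to $Z$ and gives local estimates there. Theorems \ref{main} and \ref{main2} are proved in Sections \ref{proof} and \ref{proof2}, and the tables are in Section \ref{tables}.

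\medskip\noindent\textbf{Strategy of proof.}
The $\Gm$-action on $X$ turns K-polystability into an inequality for valuations on $Z$, averaged over a path of polarizations. Such reductions are due to Mallory \cite{Ma} and Wang \cite{Wa}; see also \cite{Fu2} for averaged thresholds. We prove the inequality at every point of $Z$. Often a flag in the sense of Abban and Zhuang \cite{AZ} suffices. At the other points we degenerate $(Z,R)$ until a two-dimensional torus acts, and use a local form of the idea of Ilten and S\"u\ss\ \cite{IS}.

\medskip\noindent\textbf{Notations.}
We work over $\mathbb C$. A valuation is a positive multiple of $\ord_P$ for a prime divisor $P$ over the variety, and $A(v)$ is its log discrepancy. Fano 3-folds are numbered as in \cite{Ar}, and $Q$ is the quadric 3-fold. Exceptional divisors are denoted by $E$. Vectors are compared entry by entry, and $x_+=\max(x,0)$.

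\section{Preliminaries}\label{prelim}

\subsection{The valuative criterion}
For an ample class $M$ put $S(M;v)=\vol(M)^{-1}\int_0^\infty\vol(M-uv)\,du$, and let $\beta_X(v)=A(v)-S(-K_X;v)$.

\begin{thm}[\cite{Fu1,Li1,Zh2}]\label{val}
Let $X$ be a smooth Fano variety and $\Gamma\subset\Aut(X)$ a reductive subgroup. If $\beta_X(w)<0$ for some $w$, then $X$ is K-unstable. If $\beta_X(w)\geq0$ for all $\Gamma$-invariant $w$, with equality only when $w$ comes from a one-parameter subgroup of $\Gamma$, then $X$ is K-polystable.
\end{thm}

K-semistability is open in families \cite{BLX}. A product is K-semistable, or K-polystable, exactly when both factors are \cite{Zh1}. Twisting a torus-invariant valuation by a cocharacter $\xi$ changes $\beta_X$ by the Futaki invariant of $\xi$ \cite[Proposition 3.12]{Li2}.

Let $P$ be a prime divisor with pseudoeffective threshold $\tau$ with respect to $M$. Then $S(M;P)<\tau$. If $P$ is nef, then $u\mapsto\vol(M-uP)$ is convex, so $S(M;P)\leq\tau/2$, with equality only if this function is linear on $[0,\tau]$. Adding an effective class to the class of $P$ does not increase $S(M;P)$.

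\subsection{Basis type divisors}\label{basis}
A basis of $H^0(mM)$ defines a basis type divisor $B_m\sim_{\mathbb Q}M$, the average of its divisors divided by $m$. Given local coordinates at a smooth point and a monomial order, let $\nu(g)$ be the smallest exponent of a germ $g$. We extend $\nu$ linearly to divisors. We use the following facts from \cite{BJ,AZ}.
\begin{itemize}
\item Any two filtrations of $H^0(mM)$ have a common compatible basis.
\item For bases compatible with $v$, we have $v(B_m)\to S(M;v)$. For bases compatible with $\nu$, the vector $\nu(B_m)$ tends to the barycenter of the Okounkov body.
\item Given $\varepsilon>0$, for $m\gg0$ we have $v(B_m)\leq(1+\varepsilon)S(M;v)$ for all $v$ and all bases.
\end{itemize}
A flag $Y\supset C\ni p$ in a Fano 3-fold corresponds to a lexicographic order. The slice of the Okounkov body at height $u$ is then obtained by restricting the Zariski decomposition of $M-uY$ to $Y$ \cite[\S1.7]{Ar}.

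\section{Casagrande--Druel varieties}\label{CD}

\subsection{Construction and reduction to the base}
Let $Z$ be a smooth Fano 3-fold and $L=-K_Z$. Let $R=\{f=0\}\sim D_1+D_2$ be smooth and irreducible, with both $L-D_i$ ample. Then $X$ is the blow-up of $\pr(\mathcal O\oplus\mathcal O(D_1))$ along the copy of $R$ in the section with normal bundle $D_1$. In \cite{RS} these data are written $(Z;A,D)=(Z;R,D_1)$.

Locally over $Z$, the map $\phi\colon X\to Z$ is the conic bundle $xy=fz^2$. The divisor $z=0$ consists of two sections $G,\hat G$, and $-K_X\sim\phi^*L+G+\hat G$; see \cite[\S2]{CDFKM}. Hence the fiberwise $\Gm$-action has weight decomposition
\begin{equation}\label{weights}
H^0(-mK_X)=\bigoplus_{j=0}^mH^0(mL-jD_1)\,x^j\oplus\bigoplus_{j=1}^mH^0(mL-jD_2)\,y^j .
\end{equation}
Put $L_s=L-sD_1$ for $s\in[0,1]$ and $L_s=L+sD_2$ for $s\in[-1,0]$. Let $\mu$ be the probability measure on $[-1,1]$ proportional to $L_s^3\,ds$, and set
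\[
\bS(v)=\int S(L_s;v)\,d\mu,\qquad c_1=\int_0^1s\,d\mu,\qquad c_2=\int_{-1}^0|s|\,d\mu .
\]
We call the data \emph{balanced} if $c_1=c_2=:c$. In that case $\int L_s\,d\mu=L-cR$, and we define
\[
\bb(v)=A(v)-c\,v(R)-\bS(v).
\]

\begin{proposition}\label{red}
If the data are not balanced, or if $\bb(v)<0$ for some $v$, then $X$ is K-unstable. Suppose they are balanced, and let $\Gamma\subset\Aut(Z,R)$ be a reductive group preserving $\{D_1,D_2\}$. If $\bb(v)>0$ for all $\Gamma$-invariant $v$, then $X$ is K-polystable.
\end{proposition}

\begin{proof}
The $\Gm$-invariant valuations on $X$ have the form $w(\sum g_jx^j)=\min(v(g_j)+j\alpha)$, where $v$ is a valuation on $Z$ or is trivial \cite[\S4]{BHJ}. Note that $w(y)=v(R)-\alpha$. If $\omega$ generates $K_Z$ locally, then $\omega\wedge dx/x$ generates $K_X+G+\hat G$. So $A(w)=A(v)+w(G+\hat G)$, and \eqref{weights} gives
\[
\beta_X(w)=A(v)-\bS(v)-c_1\alpha-c_2\,(v(R)-\alpha).
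\]
Trivial $v$ gives the valuations coming from $\Gm$, and shows that $c_1=c_2$ is necessary. For the other $w$ we then have $\beta_X(w)=\bb(v)$. An extension of $\Gamma$ by $\Gm$ acts on $X$, and we apply Theorem \ref{val} to it.
\end{proof}

Thus being balanced is the condition $\beta_X(G)=0$ of \cite{RS}.

\subsection{Classification of balanced data}

\begin{proposition}\label{list}
The balanced types are those in Tables \ref{t1} and \ref{t2}.
\end{proposition}

\begin{proof}
The condition is $\Phi(D_1)=\Phi(D_2)$, where $\Phi(D)=\int_0^1s(L-sD)^3ds$. It fails if $D_1-D_2$ or $D_2-D_1$ is pseudoeffective and nonzero. This settles $\rho_Z=1$, so let $\rho_Z\geq2$.

For a minimal curve $C$ of an extremal ray, ampleness gives $D_i\cdot C\leq L\cdot C-1$. Call the ray \emph{long} if $L\cdot C\geq2$, and \emph{short} otherwise. On a short ray $R\cdot C\leq0$, and both $D_i$ vanish unless $R\cdot C<0$. If $-D_i$ were nef, $R-2D_i$ would be pseudoeffective and nonzero. Hence each $D_i$ is positive on some long ray.

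By \cite{MM} (see also \cite{SW,BCW}), the 3-folds with a long ray are the products $\pr^1\times S$ and
\begin{center}
2-18, 2-24, 2-25, 2-27, 2-29 to 2-36,\\
3-14, 3-17, 3-19, 3-24 to 3-28, 3-30, 3-31.
\end{center}
Only 2-32, 2-34, 2-35, 3-19, 3-27 and 3-28 have more than one.

Suppose there is one long ray, of length $2$. Both $D_i$ have degree $1$ on it, so $R$ has degree $2$. In the list, only the negative section of 3-31 is exceptional for two rays, and it has degree $1$. So $D_1-D_2$ vanishes on all rays but at most one. It is therefore nef up to sign, hence zero.

On 2-33, $R$ has degree at least $2$ on the long ray, so $R\neq E$. On 3-19, every exceptional divisor is positive on a short ray, so it is not $R$. In both cases the $D_i$ are multiples of $H$, hence equal.

In the five remaining cases we list $\Phi$ on the classes allowed by these bounds.
\begin{itemize}
\item 2-32. The classes are $(1,b)$ and $(b,1)$ with $|b|\leq1$, and $\Phi$ is symmetric and decreasing in $b$.
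\item 3-27. The entries lie in $\{0,\pm1\}$ and one of them is $1$. In elementary symmetric functions, $\Phi/6=4-\frac43e_1+\frac12e_2-\frac15e_3$. This separates the six unordered triples.
\item 2-34. On $(1,b)$ for $b=2,\dots,-2$, the values of $\Phi/3$ are $\frac{11}5,\frac{19}5,6,\frac{44}5,\frac{61}5$. On $(0,2),(0,1),(-1,2),(-1,1)$ they are $3,\frac{11}2,\frac{19}5,\frac{36}5$.
\item 2-35. On $H+b(H-E)$ for $b=1,\dots,-2$, the values of $10\Phi$ are $91,148,223,316$. On $H-E$ and $-E$ they are $175$ and $307$.
\item 3-28. If $R\neq E$, the classes are $h+H,h,h-H,H,H-h$, with $\Phi/3=\frac{47}{15},\frac{16}3,\frac{122}{15},\frac92,\frac{88}{15}$. If $R=E$, the pair is $\{h,E-h\}$ or $\{h-H+E,H-h\}$. Here $\Phi(E-h)>\Phi(H-h)$ and $\Phi(h-H+E)/3=7$, so neither is balanced.
\end{itemize}
Since $R$ is irreducible, this leaves the four types with $D_1\neq D_2$ in Table \ref{t1}.

Finally let $D_1=D_2=D$. No exceptional divisor in the list is divisible by $2$, so $D$ is nef. It vanishes on short rays, and has degree less than the length on long rays. It is not the fiber class of $\pr^1\times S\to\pr^1$, as $R$ is irreducible. The remaining possibilities are those in the tables.
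\end{proof}

\subsection{Local estimates}
Assume the data are balanced. For $p\in Z$ and an effective $\mathbb Q$-divisor $\Theta$, we say that $I(\Theta,\lambda)$ holds at $p$ if
\[
\bS(v)+v(\Theta)\leq\lambda A(v)\quad\text{for all $v$ whose center contains $p$.}
\]
Given coordinates at $p$ and a monomial order, let $b\in\mathbb R^3$ be the $\mu$-average of the barycenters of the Okounkov bodies of the $L_s$. An \emph{approximant} is a Riemann sum, for $\mu$, of basis type divisors of the $L_s$. The facts in \S\ref{basis} hold for approximants, with $\bS$ and $b$. The passage to Riemann sums is uniform in $v$, because $M^3S(M;v)$ is homogeneous and increasing in $M$.

\begin{lemma}[cf.\ \cite{AZ}]\label{flag}
\begin{itemize}
\item[(a)] If $b+\nu(\Theta)\leq(\lambda,\lambda,\lambda)$, then $I(\Theta,\lambda)$ holds. For a flag $Y\supset C\ni p$ and valuations with center $C$, only the first two entries matter.
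\item[(b)] For a flag with $Y\neq R$, let $N$ be the mean fixed part of the restricted series on $Y$, and let the moving parts have mean barycenter at most $(\lambda',\lambda')$. If $\bS(Y)\leq\lambda$, $\lambda'<\lambda$, and $\big(Y,(N+tR|_Y)/(\lambda-\lambda')\big)$ is log canonical at $p$, then $I(tR,\lambda)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
Take approximants $B$ compatible with $v$ and $\nu$. The germ $B+\Theta$ degenerates to its initial monomial. By semicontinuity, $1/\lct_p(B+\Theta)$ is at most the largest entry of $\nu(B+\Theta)$, and (a) follows in the limit. For its last assertion, work at the generic point of $C$.

For (b), remove $Y$ from $B$ and restrict to $Y$. Up to an arbitrarily small error we get $N+B'$, with $(Y,B'/\lambda')$ log canonical. By convexity $(Y,(N+B'+tR|_Y)/\lambda)$ is log canonical, and we conclude by inversion of adjunction.
\end{proof}

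\begin{lemma}\label{deg}
Let $Z$ lie in a projective variety $W$ from which the $L_s$ are restricted. Let $(Z_0,\Theta_0,p_0)$ be the flat limit of $(Z,\Theta,p)$ under a one-parameter subgroup of $\Aut(W)$, with $Z_0$ normal and smooth at $p_0$. If $I(\Theta_0,\lambda)$ holds at $p_0$, then $I(\Theta,\lambda)$ holds at $p$.
\end{lemma}

\begin{proof}
Take $B$ compatible with $v$ and with the weight filtration. Its limit $B_0$ is an approximant on $Z_0$, so $\lct_{p_0}(B_0+\Theta_0)\geq1/((1+\varepsilon)\lambda)$ by \S\ref{basis}. By semicontinuity the same bound holds for $B+\Theta$ at $p$.
\end{proof}

Let a two-dimensional torus $T$ act effectively on $Z$, or on such a limit, fixing $p$. In eigencoordinates at $p$, the weights of its cocharacters span a plane, which we assume meets the open positive orthant. The plane cuts the orthant in a cone with two edges, and these define two monomial \emph{edge valuations}.

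\begin{lemma}\label{torus}
\begin{itemize}
\item[(a)] If $\Theta$ is $T$-invariant, it suffices to test $I(\Theta,\lambda)$ on the edge valuations and on the $T$-invariant prime divisors through $p$.
\item[(b)] Let $p$ be a fixed point of a toric 3-fold, and $P=\{y^\alpha+y^{\alpha'}=0\}$ a prime binomial divisor through $p$. Let $\Theta=tP+\Theta'$ with $\Theta'$ toric. Then $I(\Theta,\lambda)$ holds if $\bS(P)+t\leq\lambda$ and, for some $\theta\in[0,1]$,
\[
b+\nu(\Theta')+t(\theta\alpha+(1-\theta)\alpha')\leq(\lambda,\lambda,\lambda).
\]
Moreover $\max(\alpha_i,\alpha'_i)\,\bS(P)\leq b_i$ for each $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Repeat the preceding proof with a general cocharacter of $T$, so that $B_0$ is $T$-invariant. Near $p$, the divisor $B_0+\Theta$ is supported on coordinate planes and on members of one pencil of binomials. Subdivide the orthant along the plane of $T$. On the resulting toric modification the pencil is a morphism, and the support is toroidal. Its exceptional divisors are among the edge valuations. So log canonicity is tested on the divisors named in (a).

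In (b), the exponents $\alpha$ and $\alpha'$ have the same weight on each edge, so (a) applies. The last bound holds because $P$ degenerates to each of its monomials.
\end{proof}

\begin{lemma}\label{strict}
Let $v$ be a valuation whose center contains $p$ and is not $R$. Then $\bb(v)>0$ in each of these cases:
\begin{itemize}
\item[(a)] $I(tR,\lambda)$ holds with $\lambda<1$ and $\lambda\leq1-c+t$;
\item[(b)] $I(cR+\varepsilon\Lambda,1)$ holds with $\varepsilon>0$ and $v(\Lambda)>0$;
\item[(c)] the center is not a surface, and $b+c\,\nu(R)\leq(1,1,1)$ with at most one equality.
\end{itemize}
If $Z$ is covered by curves $C$ with $L\cdot C\leq R\cdot C$, then also $\bb(R)>0$.
\end{lemma}

\begin{proof}
Since $R$ is smooth, $A(v)>v(R)$, which gives (a). Part (b) is clear. For (c), define $\Lambda$ by a polynomial that vanishes on the center and involves only two coordinates with strict inequality. Then use (b) and Lemma \ref{flag}. Finally, $\bS(R)<(L-cR)\cdot C/(R\cdot C)\leq1-c$.
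\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $a=2-|s|$ and $\langle g\rangle=\int_1^2g\,da$. All the averages below follow from
\[
\langle a\rangle=\tfrac32,\quad\langle a^2\rangle=\tfrac73,\quad\langle a^3\rangle=\tfrac{15}4,\quad\langle a^4\rangle=\tfrac{31}5 .
\]
A bar denotes a mean over the sections of all the $L_s$. If $D_1=D_2$, then $\bar a=\langle aL_s^3\rangle/\langle L_s^3\rangle=2-2c$ and $c\leq\frac14$.

\subsection{Unstable case}

\begin{proposition}\label{unst}
All members of the nine types in Table \ref{t2} are K-unstable.
\end{proposition}

\begin{proof}
The table gives a prime divisor $P\neq R$ and the function $d(u)=-\frac{d}{du}\vol(L_s-uP)$, up to a constant independent of $a$. In the seven toric cases, $d$ is the area of a slice of the polytope. In 2-30, the positive part restricts to $P\cong\pr^2$ with degree $a+1-|u-1|$. In 3-24, it restricts to $P\cong\pr^1\times\pr^1$ with bidegree $(a,u+1)$ for $u\leq1$, and $(a+1-u,2)$ afterwards. Now $\bb(P)$ is a positive multiple of $J=\langle\int(1-u)d(u)\,du\rangle$, which is negative.
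\end{proof}

For Table \ref{t1} we verify Proposition \ref{red}, with $\Gamma$ trivial unless specified. The last assertion of Lemma \ref{strict} gives $\bb(R)>0$: use the curves of a suitable ray of fiber type. The only exceptions are among $(\pr^3,H)$, $(Q,H)$, the products, and Steps \ref{s319} and \ref{s232}, where we do not need that assertion.

So we fix $v$ with center different from $R$, and a \emph{general point $p$ of its center}. If $Z$ is the blow-up of a curve and $R$ is a pullback, smoothness of $R$ forces its image to be smooth and transversal to that curve. Limits are taken using Lemma \ref{deg}, and we omit nonzero coefficients of binomials.

\subsection{Families with symmetries}

\begin{step}[Products, proportional classes, and two types on 2-34]
The types marked $\times$ are products of $\pr^1$ with K-polystable 3-folds \cite{RS,Ar}. The types $(\pr^3,H)$ and $(Q,H)$ are K-polystable by \cite[Corollary 1.2]{Ma}, since $Z$ and its double cover branched in $R$ are K-polystable \cite{Ar}.

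In the other ten types with $D_i$ proportional to $L$, we have $R\sim_{\mathbb Q}rL$ with $r\geq1$, and $Z$ is K-semistable \cite{Ar}. Hence $\bS\leq(1-c)A$.

The same bound holds for 2-34 with $D=(1,2)$, where $b=(1-c,1-\frac43c,1-\frac43c)$. For 2-34 with $D_1\neq D_2$, the surface $R$ is $\pr^1\times(\text{cubic})$, and we take $\Gamma=\mathrm{PGL}_2$. Invariant valuations come from $\pr^2$, so $\bS(v)=(1-c)S(-K_{\pr^2};v)\leq(1-c)A(v)$. In all these cases Lemma \ref{strict}(a) applies with $t=0$.
\end{step}

\begin{step}[3-19]\label{s319}
Here $Z$ is itself a conic bundle $x'y'=f'z'^2$ over $\pr^2$, with discriminant a conic $C'$. The surface $R$ lies over a smooth conic $C$ transversal to $C'$. Let $\Gamma=\Gm\rtimes\mathbb Z/2$ act fiberwise. An invariant $v$ has nontrivial restriction $v'$ to $\pr^2$. The computation of Proposition \ref{red}, now with density $(3-|s|-|s'|)^2$ on $[-1,1]^2$, gives
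\[
\bb(v)=A(v')-c\,v'(C+C')-(1-\tfrac43c)S(-K_{\pr^2};v')\geq\tfrac c3A(v')>0 .
\]
\end{step}

\begin{step}[2-32 with $D_1\neq D_2$]\label{s232}
We may write $Z=\{\sum x_iy_i=0\}$ and $R=\{\sum\lambda_ix_iy_i=0\}$. Let $\Gamma$ be generated by the diagonal torus and the involution $x\leftrightarrow y$. This involution inverts the three-dimensional torus of $X$, so its Futaki character vanishes.

A $\Gamma$-invariant $v$ does not come from a cocharacter. It is therefore a twist of a multiple of $\ord_P$, for a component $P$ of a member of the pencil spanned by the $x_iy_i$. So it suffices to treat prime divisors. The bound by $\tau/2$ is strict on this 3-fold. It gives $\bS(P)<1$ for all $P$, and $\bS(R)<\bar a/2=1-c$.
\end{step}

\begin{step}[2-32 with $D=(1,0)$]
The surface $R\cong\pr^1\times\pr^1$ lies over a conic, and we take $\Gamma=\mathrm{PGL}_2$. The other invariant centers are a divisor of class $(0,2)$, which has $\bS<1$, and the diagonal $C\subset R$. For the flag $R\supset C$, the restricted classes have bidegree $(e,2)$ with $e\geq2$. Hence $b_2<1$, and Lemma \ref{flag}(a) applies.
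\end{step}

\begin{step}[2-35 with $D=H$]
Here $L_s=(a+2)H-2E$, and the multiplicity $u$ at the blown-up point has density $u^2$ on $[2,a+2]$. In units of $1/715$ we get $c=148$ and $\bar u=2103$. So $\bS$ equals $673$ on $E$, $701$ on planes through the point, and $461$ on other planes. Every point is fixed by a maximal torus, so this settles $p\notin R$.

For $\Gamma=\mathrm O(3)$, the only invariant proper subvariety of the quadric $R$ is a conic $C$. The flag $R\supset C$ has $b_2=\bar u/3<1$.
\end{step}

\begin{step}[3-17]
Write $Z=\{(P_1,P_2,\xi):\xi\in\overline{P_1P_2}\}$, with $P_1,P_2$ on a conic $\Delta\subset\pr^2$. Then $L_s=h_1+h_2+aH$, and $R$ lies over a conic $C$ transversal to $\Delta$.

Take the flag given by the fiber $\mathbb F_1\in|h_1|$ through $p$ and its ruling. The class $L_s-uh_1$ is nef for $u\leq1$. For $u=1+r\leq2$, its positive part is $(a-r)H+(1-r)h_2$ and its negative part is $r\{\xi=P_2\}$. Integration gives $b\leq(\frac34,\frac{81}{92},\frac{155}{184})$, which settles $p\notin R$.

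Let $\Gamma$ be generated by the swap of $P_1,P_2$ and the Klein four-group preserving $C$ and $\Delta$. It fixes no point of $C$, so an invariant center inside $R$ is a curve $C'$ dominating $C$. If $C'$ were a section, it would lie in $R\cap\{P_1=P_2\}$. But this is an irreducible double cover of $C$. So $C'$ has degree at least $2$ on the fibers of $R\to C$, on which $L_s-uR$ has degree $2$. Hence $b_2<1$ for the flag $R\supset C'$.
\end{step}

\subsection{Toric case}
At a torus-fixed point, $b$ is the mean exponent vector, for every order.

\begin{step}[2-33 with $D=2H$]
Here $L_s=2aH-E$, and the order $u$ along the blown-up line has density $u(2a-u)$ on $[1,2a]$. In units of $1/460$ we get $c=74$ and $\bar u=902$. So $\bS$ equals $442$ on $E$, $451$ on planes containing the line, and $321$ on other planes.

If $p\in E$, transversality gives $b+c\,\nu(R)\leq(442,451,395)$. Otherwise let $Y$ be the plane through $p$ and the line. Then $R|_Y$ is a reduced quartic. Its singularities are simple or ordinary quadruple points, so its log canonical threshold is at least $\frac12$. Lemma \ref{flag}(b) applies with $(\lambda',\lambda,t)=(321,451,65)$, and $\lambda=460-c+t$. We conclude by Lemma \ref{strict}(a).
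\end{step}

\begin{step}[2-34 with $D=(1,1)$, and 2-18]\label{s218}
In the first case put $\Xi=R$. In the second, $Z$ is a double cover of $\pr^1\times\pr^2$ branched in a smooth surface $\Xi$ of bidegree $(2,2)$. The class $L_s$ is pulled back from $(1,a)$, and $R$ from a smooth surface $R'=\pr^1\times(\text{conic})$ transversal to $\Xi$.

In the second case let $\Gamma$ be the Galois group. Splitting sections into eigenspaces and using the ramification formula, we may work on $\pr^1\times\pr^2$ with $cR$ replaced by $\frac12\Xi+cR'$. The divisor $\Xi$ causes no problem, as $\bS(\Xi)<\frac12$.

In affine coordinates $(t,y,z)$ at $p$ we have, respectively,
\[
b=(1-c,1-\tfrac23c,1-\tfrac23c),\qquad b=(\tfrac12,\tfrac23(1-c),\tfrac23(1-c)).
\]
This settles $p\notin\Xi$. If $\Xi$ is transversal to the $t$-line, only the first entry reaches $1$, and Lemma \ref{strict}(c) applies.

Otherwise we may assume that $\Xi$ has linear part $y$, and that $R'$ has linear part $z$ if it passes through $p$. Write $\Xi=\{yg'+g(t,z)=0\}$. The curve $g=0$ is reduced, since a multiple component would meet the ample curve $g'=0$ in a singular point of $\Xi$. So $g$ contains one of $t^2,tz,t^2z$; let $t^jz^k$ be the first.

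The weights $(1,j+3k,3)$ give the limits $\Xi_0=\{y+t^jz^k=0\}$ and $R_0'=\{z=0\}$. With $\theta=\frac35$ on the monomial $y$, the averaged exponent is at most $(\frac45,\frac35,\frac25)$. Also $\bS(\Xi_0)<b_1$, as $\Xi_0$ has bidegree $(j,1)$. So Lemma \ref{torus}(b) applies with some $\lambda<1$.
\end{step}

\begin{step}[3-28 with $D=h+H$]
Here $L_s=ah+(a+1)H-E$, and the order $u$ along the blown-up curve $\pr^1\times\{o\}$ has density $au$ on $[1,a+1]$. In units of $1/505$ we get $c=94$, $\bar u=978$ and $\bS(E)=473$.

For $p\notin E$, choose coordinates $(t,y,z)$ with the line $y=0$ through $o$. Then $b=(411,489,349)$. For $p\in E$, replace $349$ by $473$; there $R$ is transversal to the $t$-line. So Lemmas \ref{flag} and \ref{strict} apply unless $p\in R\setminus E$ and $R$ has linear part $y$.

As in Step \ref{s218}, the curves $R\cap\{y=0\}$ are reduced. Hence there are finitely many such points, and the center is $p$. Exchanging $t$ and $z$ in that step gives a limit $R_0=\{y+t^kz^j=0\}$ with $k\leq1\leq j\leq2$. Splitting $c=16+78$, the vector in Lemma \ref{torus}(b) is at most $(489,505,505)$, and $\bS(R_0)\leq349$. We conclude by Lemma \ref{strict}(b) with $\Lambda=\{t=0\}$.
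\end{step}

\begin{step}[The two marked types]\label{marked}
We claim that $\bb(v)>0$ unless $\Sigma\neq\emptyset$ and the center fails to dominate one factor of $\pr^1\times\pr^1$. We may assume that the fiber of $\pi$ through $p$ is not in $R$. Let $t$ be a coordinate on it, and $y,z$ coordinates on the base.

On 3-25 we have $\pi=([x_0:x_1],[x_2:x_3])$. The sections are monomials $x^m$ of degree $a+2$ with $m_0+m_1\geq1$ and $m_2+m_3\geq1$. Suppose $p$ lies on the fiber $x_0=x_2=0$, off the exceptional divisors. Order lexicographically with $t$ last. The exponent of $t$ then fills $[0,a+2-\max(1,m_0)-\max(1,m_2)]$. In units of $1/535$ we get $c=108$ and $b=(481,481,321)$. Since $\nu(R)\leq(0,0,2)$, Lemma \ref{strict}(a) applies with $(\lambda,t)=(481,80)$.

At all other points, of either 3-fold, $b=(1-c,1-\frac c2,1-\frac c2)$ in the coordinates $(t,y,z)$. By Lemma \ref{strict} we may assume that $R$ is tangent to the fiber at $p$. Up to exchanging $y$ and $z$, it degenerates to $y+t^2=0$. Lemma \ref{torus}(b), with $\theta=\frac12$, allows us to add $\Lambda=\{z=0\}$. So we may assume that the center is a curve along which $R$ is tangent to the fibers.

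On 3-25 this curve lies over a point of one blown-up line, and the tangent plane of the quadric there contains the other line. The curve is contracted by one projection, and the plane cuts $R$ in fibers of $\pi$. This proves the claim for 3-25.

On 3-27, $R$ is transversal to the $t$-line at the nodes of the fibers of $t\colon R\to\pr^1$. So the center is not in a singular fiber, and both $y$ and $z$ occur in the linear part of $R$. The weights $(2,3,3)$ give $R_0=\{y+z=0\}$, with $\bS(R_0)\leq\bar a/2=1-c$ and averaged vector $(1-c,1,1)$. At its general point $p$, the center is not tangent to the $t$-line. So it lies on a surface $\Lambda$ with limit $t=0$, and Lemma \ref{strict}(b) proves the claim.

If $\Sigma=\emptyset$, then $X$ is K-polystable by the claim. Otherwise $R$ has the following form, on 3-27 and 3-25 respectively:
\[
yq_1(t)+zq_2(t)+yzq_3(t),\qquad x_0x_1+x_2x_3+\sum_{i\leq1<j}a_{ij}x_ix_j .
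\]
In the first case, smoothness means that $q_1q_2$ has four distinct roots, and $(*)$ means that we can arrange $q_3=0$. In the second, the points of $\Sigma$ correspond to the vanishing $a_{ij}$. Then $(*)$ says that $a_{02}=0\Leftrightarrow a_{13}=0$ and $a_{03}=0\Leftrightarrow a_{12}=0$.

Suppose $(*)$ holds. In the first case, $R$ is preserved by the simultaneous scaling of $y,z$, and by an automorphism that inverts $y,z$ and exchanges the roots of $q_1$ and $q_2$. In the second, we may arrange $a_{02}=a_{13}=0$ and $a_{03}=a_{12}$. Then $R$ is preserved by the weights $(1,-1,1,-1)$ and by $x_0\leftrightarrow x_1$, $x_2\leftrightarrow x_3$. These groups have no fixed point on either factor, so $X$ is K-polystable by the claim.

Suppose $(*)$ fails. Scaling sends $q_3$, or each $a_{ij}$ whose partner vanishes, to zero. It preserves $q_1q_2$, or the determinant of the quadric. So the limit $R_0$ is smooth and satisfies $(*)$. Thus $X$ has a test configuration with K-polystable central fiber $X_0$, and $X$ is K-semistable. Since $R_0$ lies in the boundary of the $\Aut^0(Z)$-orbit of $R$, we have $\dim\Aut(X_0)>\dim\Aut(X)$. Hence $X$ is not K-polystable.
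\end{step}

\subsection{Non-toric case}

\begin{step}[2-24]
Here $Z=\{\sum x_iq_i(y)=0\}\subset\pr^2\times\pr^2$, $L_s=(a,1)$ and $L_s^3=6a^2+3a$. The surface $R$ lies over a smooth conic $C\subset\pr^2_x$. In units of $1/74$ we have $c=15$, and $\bS$ equals $44$ and $34$ on the classes $(1,0)$ and $(0,1)$. Let $p$ lie over $(1:0:0)$, on the conic $F=\{q_0=0\}$.

\emph{Rank $3$.} Take the flag $Y\supset F$, where $Y$ lies over a general line through $(1:0:0)$. It is the blow-up of $\pr^2$ at four points of $F$ different from $p$. At heights $(u,j)$ with $u\leq a$, the moving part has degree $2-4(j+u-a)_+$ on $F$. This gives $b=(44,47,68)$, while $\nu(R)\leq(0,1,0)$.

\emph{Rank $2$.} Let $q_0=y_0y_1$, with $p$ the $y_0$-point or the $y_2$-point. If $p\in R$, let $x_2=0$ be the tangent line to $C$. By smoothness of $Z$ and $R$, we may assume that $q_1$ contains $y_2^2$. The weights $(0,2,3;1,1,0)$ give the toric limit $x_0y_0y_1+x_1y_2^2=0$, and $R_0=\{x_0x_2=0\}$ if $p\in R$.

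At the $y_0$-point, in the coordinates $(x_1,y_2,x_2)$, the polytope is $a\conv(0,e_1,e_3)+\conv(0,e_2,e_1+2e_2)$. So $b=(64,74,44)$. At the $y_2$-point, in the coordinates $(y_0,y_1,x_2)$, we get $b=(64,64,44)$. In both cases $\nu(R_0)\leq(0,0,1)$. Lemma \ref{strict}(b) applies with $\Lambda$ the preimage of the discriminant, whose equation involves only the $x_i$.

\emph{Rank $1$.} Smoothness gives $p\notin R$, and shows that $q_1,q_2$ are coprime on the line $F$. So $Z$ degenerates to $\sum x_iy_i^2=0$, and then $p$ to a torus-fixed point, with coordinates $(y_0,y_2,x_2)$. The edges are $(1,1,0)$ and $(1,0,2)$. By symmetry their $\bS$-values are $\frac{2+2\bar a}3<2$ and $\frac{1+4\bar a}3<3$. All prime divisors have $\bS\leq\frac{44}{74}$, so Lemma \ref{torus}(a) applies with $\lambda<1$.
\end{step}

\begin{step}[2-25]
Here $Z=\{t_0Q_0+t_1Q_1=0\}\subset\pr^1\times\pr^3$ is the blow-up of the base curve $C$. With $F$ the fiber class, $L_s=aH+F$ and $L_s^3=a^3+6a^2$. The class $L_s-uF$ is nef for $u\leq1$, and has Zariski decomposition $(a-2r)H+rE$ for $u=1+r$. In units of $1/710$ we get $1-c=574$, $\bS(F)=461$ and $\bS(H)=362$. We prove $I(0,1-c)$ everywhere, which suffices by Lemma \ref{strict}(a).

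On a smooth fiber, the fixed part is $\gamma C$ for some $\gamma>0$, and $\lambda'=1-c-\gamma$. So Lemma \ref{flag}(b) applies.

Otherwise $p$ lies on the cone $Q_1=x_0x_2-x_1^2=0$. Scaling $x_3$ degenerates $Z$ to $t_1Q_1+t_0x_3^2=0$. Using $\mathrm{PGL}_2$, we may assume that $p$ tends to the vertex or to the $x_0$-point. The edges are $(2,1,0),(0,1,2)$ in the coordinates $(x_0,x_1,x_2)$ at the vertex. They are $(2,1,0),(0,1,1)$ in the coordinates $(t_0,x_1,x_3)$ at the other point.

The last edge has $A=2$ and $\bS=\bar a=2(1-c)$. The others have $A=3$ and, by $\mathrm{PGL}_2$-symmetry, $\bS=\bar a+2-\bar k$. Here $k$ is the exponent of $x_3$ in the forms of degree $a+2$. It has density $a^2$ on $[0,2]$ and $(a+2-k)^2$ on $[2,a+2]$. Hence $\bS=1646<3\cdot574$.

The invariant prime divisors through these points are $F$, members of $|H|$ and $|2H|$, and $\{x_3=Q_1=0\}$. The last has class $H-\frac12F$, and $\bS=\langle\frac12a^4+2a^3\rangle/\langle L_s^3\rangle$, which is $424$ in our units. So Lemma \ref{torus}(a) applies.
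\end{step}

\begin{step}[2-27]
Here $Z\subset\pr^3\times\pr^2$ is the blow-up of a twisted cubic $C$, with equations
\[
x_0y_0+x_1y_1+x_2y_2=x_1y_0+x_2y_1+x_3y_2=0 .
\]
We have $L_s=(a,1)$ and $L_s^3=a^3+6a^2+3a$. In units of $1/445$, $c=88$. Let $\ell$ be the fiber of $Z\to\pr^2$ through $p$; it is a secant or tangent line of $C$.

\emph{Suppose $p\notin E$.} Projection from $p$ maps $C$ to an irreducible cubic $K$, whose double point $o$ corresponds to $\ell$. Consider a section of multiplicity $j\leq a+2$ at $p$, all numbers being normalized by $m$. Its tangent cone contains $K$ with multiplicity at least $k=(j-a-1)_+$. It has multiplicity at least $(j-a)_+$ at $o$, since $\ell$ has trivial normal bundle and $L_s\cdot\ell=a$.

So the tangent cone is $K^k$ times a form of degree $j-3k$ with multiplicity at least $(j-a)_+-2k$ at $o$. These spaces have total volume $L_s^3/6$, so asymptotically all such products occur. Take linear coordinates with $\ell$ as third axis, and an order refining the degree. Integration gives
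\[
b=(306,306,251)+45\,\nu(K).
\]
If $p\in R$, we can make the linear part of $R$ one of the coordinates, and choose the order so that this entry of $\nu(K)$ vanishes. Then all entries of $b+c\,\nu(R)$ are at most $441$.

\emph{Suppose $p\in E$ and $\ell$ is not tangent.} We may take $p$ to be the coordinate point $x_0=y_1=1$. Give $(y_0,y_2,x_3)$ the weights $(2,2,1)$. The initial monomials of the $x_i$ and $y_i$ span $a\conv(0,e_1,e_3,e_2+e_3)+\conv(0,e_1,e_2)$. This has full volume, so it is the Okounkov body. Hence $b=(351,351,357)$, and $I(0,1-c)$ holds.

\emph{Suppose $p\in E$ and $\ell$ is tangent.} Take the point $x_0=y_2=1$, with coordinates $(y_1,y_0,x_1)$. We use two orders; for both, transversality gives $\nu(R)\leq(0,0,1)$.

The first is the flag of the smooth quadric $y_1=0$ and $\ell$. The restricted series are $aH+(1-u)\ell$ for $u\leq1$, and $(a-2r)H$ with fixed part $rC$ for $u=1+r$. Thus $b=(260.5,\,441.5,\,372.5)$.

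The second has weights $(2,4,3)$. As above, the body is $a\conv(0,e_3,e_2,e_1+e_2)+\conv(0,e_1,e_2)$, and $b=(351,457,251)$.

So $I(tR,\lambda)$ holds for $(\lambda,t)=(441.5,\,69)$ and $(457,206)$. Averaging with weights $\frac45,\frac15$ gives $(444.6,\,96.4)$, and Lemma \ref{strict}(a) applies.
\end{step}

In the last two cases, $Z$ is a blow-up of $Q=\{x_0x_4+x_1x_3+x_2^2=0\}$ and $L_s=(a+1)H-E$. The cocharacter $(\xi,\zeta)$ of the torus $T$ acts with weights $(-\xi,-\zeta,0,\zeta,\xi)$. In both cases the mean weight of the sections has the form $\eta(\xi+\zeta)$. If $w$ is the corresponding valuation and $R_0$ is a quadratic monomial of weight $k$, then
\begin{equation}\label{edge}
A(w)-\bS(w)-c\,w(R_0)=-\eta(\xi+\zeta)-ck .
\end{equation}
Indeed, put $n=\max(|\xi|,|\zeta|)$. After cancelling $w(E)$, the three terms are $3n$, $(3-2c)n+\eta(\xi+\zeta)$ and $c(2n+k)$.

\begin{step}[2-29]
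We blow up the conic $C=\{x_1=x_3=0\}$, and $\eta=0$ by symmetry. The sections are $x_1^jx_3^i$ times forms of degree $e$ on $C$, where $e$ has density $e(a+1-e)$ on $[0,a]$. Let $F\sim H-E$ be the quadric fiber through $p$. In units of $1/430$,
\[
c=81,\quad\bar e=424,\quad\bS(F)=352,\quad\bS(E)=274,\quad\bS(H)=212 .
\]
If $F$ is smooth, the restricted series is $(a-r)H$ with fixed part $rC$, where $r=(u-1)_+$. So $N=62\,C$ and $\lambda'=318$. For $p\in C$, the curves $C$ and $R|_F$ cross normally, and Lemma \ref{flag}(b) applies with $(\lambda,t)=(399,81)$. For $p\notin C$ it applies with $(352,17)$, since a $(2,2)$-curve has log canonical threshold at least $\frac12$. Both pairs satisfy Lemma \ref{strict}(a).

So let $F$ be the cone $x_3=0$. In the limits below, $R_0$ is reduced near the point, and its components there are $E$ or lie in $|H|$. Hence the conditions on prime divisors in Lemma \ref{torus}(a) hold strictly.

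At the vertex the edges are $(\pm1,1)$, and $R$ degenerates to $x_1x_j$ with $j\neq3$. Then \eqref{edge} is nonnegative on both edges and positive on at least one. We take $\Lambda$ to be whichever of $x_0=0$, $x_4=0$ has order zero on the other edge.

Otherwise we may assume that $p$ lies on the ruling $\ell$ through the $x_0$-point. If $p\notin E$ and $\ell\not\subset R$, the flag $F\supset\ell$ has $b=(352,\bar e,\bar e/2)$ and $\nu(R)\leq(0,0,2)$, which suffices.

In the remaining cases we pass to $p_0=\ell\cap E$, where the edges are $(1,0)$ and $(1,1)$. If $p=p_0$, transversality shows that the cocharacter $(3,1)$ gives $R_0=x_0x_j$ with $j\leq2$. If $\ell\subset R$, then $(1,1)$ gives $x_2(x_0+\alpha x_1)$, and moving $p$ to $p_0$ gives $R_0=x_0x_2$ or $x_1x_2$. For all these monomials, \eqref{edge} is nonnegative on $(1,0)$ and positive on $(1,1)$. We take $\Lambda=F$, which contains the center and has order zero on $(1,0)$.
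\end{step}

\begin{step}[2-31]
We blow up the line $x_2=x_3=x_4=0$. The sections are powers of $x_2$ times forms of bidegree $(i,j)$ in $(x_0,x_1;x_3,x_4)$, taken modulo $x_0x_4+x_1x_3$. The density is $i+j$ on the region $i\leq a$, $i+j\leq a+1$. In units of $1/520$,
\[
c=101,\quad\bar\imath=388,\quad\bar\jmath=588,\quad\eta=\tfrac12(\bar\jmath-\bar\imath)=100 .
\]
Also $\bS(E)=450$ and $\bS(H)=282$, and every prime divisor other than $E$ has $\bS\leq\bS(H-E)=382$. Up to $\Aut(Z)$, the point $p$ is one of the three $T$-fixed points below. If $p\notin R$, then $R_0$ is a square, and \eqref{edge} is positive because $c>\eta$. So let $p\in R$.

\emph{The $x_4$-point.} The edges are $(-1,\pm1)$. We can arrange $R_0=x_4x_j$, where $j\in\{1,2,3\}$ is the least index in the linear part of $R$. Then \eqref{edge} is positive, except that it vanishes on $(-1,1)$ when $j=3$. In that case $p$ is a singular point of a member of the pencil $\langle x_3,x_4\rangle$ on $R$. Hyperplane sections of a smooth quartic del Pezzo surface are reduced, so the center is $p$. We take $\Lambda=\{x_1=0\}$.

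\emph{Over the $x_0$-point, in the direction $x_2$.} The edges are $(1,0)$ and $(1,1)$. By transversality $R_0=x_0x_1$, and \eqref{edge} equals $(c-\eta)(\xi+\zeta)>0$.

\emph{Over the $x_0$-point, in the direction $x_3$.} The edges are $(1,0)$ and $(1,-1)$. If $R$ contains neither $x_0x_2$ nor $x_0x_3$, we again get $R_0=x_0x_1$, and we take $\Lambda=E$.

Otherwise use the coordinates $(e,y,z)=(x_3,x_2/x_3,x_4/x_3)$. Give them the weights $(2,1,2)$ if $x_0x_3$ occurs in $R$, and $(2,1,3)$ if not. Then $Z$ degenerates to the toric blow-up of $x_0x_4+x_1x_3=0$, where $b=(450,382,488)$. Near $p$, the limit of $R$ is the prime divisor $z+ey^k=0$ of class $H$, with $k\leq1$. Splitting $c=31.5+69.5$ gives a vector at most $(519.5,\,451.5,\,519.5)$. So Lemma \ref{torus}(b) applies with $\lambda<1$.
\end{step}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{red}, \ref{list} and \ref{unst}, $X$ is K-unstable outside Table \ref{t1}. The steps above cover that table, and Step \ref{marked} gives (iii).

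The 35 families are distinguished by $\rho_X=\rho_Z+2$ and $K_X^4=4\int_{-1}^1L_s^3\,ds$, except for four pairs. These have degrees $172,208,256,224$. Their Euler numbers $2\chi(Z)+\chi(R)$ are $(24,58)$, $(22,4)$, $(16,18)$ and $(16,24)$, so they are distinct too.

Finally, $\delta_X\geq2$ because $\rho_G=\rho_X-2$. In the table $\rho_X\leq5$. By \cite{Ca,CRS} and Theorem \ref{main2}, the only K-semistable 4-fold with $\delta\geq3$ and $\rho\leq5$ is a product of degree $324$, and this degree does not occur. Hence $\delta_X=2$. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

By \cite[Theorem 1.4]{CRS}, there is a fibration $\sigma\colon X\to T$ onto a Fano manifold with $\rho_T=1$ and dimension $m\geq2$, given by one of two constructions.

In Construction A, $X$ is the blow-up of $\pr_T(\bigoplus_{i=1}^3\mathcal O(M_i))$ along its three coordinate sections. The fiberwise torus has as moment polytope the hexagon $\Pi=\{\sum u_i=0,\ |u_i|\leq1\}$. Write $\sum u_iM_i\equiv-l(u)K_T$. The weights of the anticanonical sections have density $(1+l)^m$, so K-semistability forces $\int_\Pi l(1+l)^m\,du=0$. Since $\Pi=-\Pi$, this integral is positive unless $l=0$. In that case $X$ is the stated product, and we conclude by \cite{Zh1}.

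It remains to show that Construction B is always K-unstable. It depends on an ample divisor $N\equiv-\theta K_T$ with $\theta<1$. The index of $T$ is at most $m+1$, so $\theta\geq\frac1{m+1}$. By \cite[\S4]{CRS},
\[
-K_X\sim\sigma^*(-K_T+N)+2\widetilde D+\mathcal E .
\]
Here $\widetilde D\cong\pr^1\times T$ has normal bundle $\mathcal O(-1)\boxtimes\mathcal O(-N)$. The divisor $\mathcal E$ is the sum of three disjoint exceptional $\pr^1$-bundles over $T$, each meeting $\widetilde D$ in some $\{pt\}\times T$.

We use the Zariski decomposition of \cite[Proposition 4.6]{RS}, whose proof needs only that $N$ is nef and works in any dimension. It says that $-K_X-(1+s)\widetilde D$ has negative part $s_+\mathcal E$ for $|s|\leq1$, and is not big for $s=1$. The positive part restricts to $\widetilde D$ as $\mathcal O(w(s))\boxtimes(-K_T+sN)$, where $w(s)=\min(2+s,2-2s)$. Hence $-\beta_X(\widetilde D)$ is a positive multiple of $\int_{-1}^1s\,w(s)(1+\theta s)^m\,ds$.

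The function $(1+\theta s)^m/(3+s)^2$ is nondecreasing, because
\[
\frac{m\theta}{1+\theta s}\geq\frac m{m+1+s}\geq\frac2{3+s}.
\]
So the integral is at least $\frac19\int_{-1}^1s\,w(s)(3+s)^2\,ds=\frac1{30}$, and $\beta_X(\widetilde D)<0$. \qed

\section{Final tables}\label{tables}

A single class $D$ means $D_1=D_2=D$. We write $H$ for the pullback of the hyperplane class from the space in brackets, or from the $\pr^3$ or $Q$ being blown up. When $\rho_Z=1$ it is the ample generator. On $\pr^1\times\mathbb F_1$, $h$ is the class of $\{pt\}\times\mathbb F_1$. The tautological class of a projective bundle is $\xi$.

\begin{table}[!htbp]\small
\caption{The 35 K-semistable families}\label{t1}
\begin{tabular}{|l|l|l|l|}\hline
\multicolumn{2}{|l|}{$Z$}&$D$ or $D_1/D_2$&$K_X^4$\\\hline
&del Pezzo 3-fold $V_d$, $d\leq5$&$H$&$30d$\\
&$Q$&$H$; $2H$&260; 160\\
&$\pr^3$&$H$; $2H$; $3H$&350; 240; 170\\\hline
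2-18&double cover of $\pr^1\times\pr^2$ $[\pr^2]$&$H$&112\\
2-24&$(1,2)$-divisor in $\pr^2\times\pr^2$&$(1,0)$&148\\
2-25&$\mathrm{Bl}_{\text{elliptic quartic}}\pr^3$&$H$&142\\
2-27&$\mathrm{Bl}_{\text{twisted cubic}}\pr^3$&$H$&178\\
2-29&$\mathrm{Bl}_{\text{conic}}Q$&$H$&172\\
2-31&$\mathrm{Bl}_{\text{line}}Q$&$H$&208\\
2-32&$(1,1)$-divisor in $\pr^2\times\pr^2$&$(1,0)$; $(1,1)$&256; 180\\
&&$(1,0)/(0,1)$&256\\
2-33&$\mathrm{Bl}_{\text{line}}\pr^3$&$2H$&184\\
2-34&$\pr^1\times\pr^2$&$(0,1)^\times$; $(0,2)^\times$&304; 208\\
&&$(1,1)$; $(1,2)$&238; 172\\
&&$(1,1)/(-1,2)$&241\\
2-35&$\mathrm{Bl}_{\text{point}}\pr^3$&$H$&286\\\hline
3-17&$(1,1,1)$-divisor in $\pr^1\times\pr^1\times\pr^2$ $[\pr^2]$&$H$&184\\
3-19&$\mathrm{Bl}_{\text{two points}}Q$ $[\pr^2]$&$H$&200\\
3-25&$\mathrm{Bl}_{\text{two lines}}\pr^3$&$H^{\,*}$&214\\
3-27&$\pr^1\times\pr^1\times\pr^1$&$(1,1,0)^\times$; $(1,1,1)$&224; 180\\
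&&$(1,0,0)/(0,1,0)^\times$&288\\
&&$(1,1,0)/(1,0,1)^{\,*}$&224\\
3-28&$\pr^1\times\mathbb F_1$ $[\pr^2]$&$H^\times$; $h+H$&256; 202\\\hline
\end{tabular}
\end{table}

\begin{table}[!htbp]\scriptsize
\caption{The nine balanced K-unstable types; $d$ is supported on $[0,\tau]$}\label{t2}
\begin{tabular}{|l|l|l|l|l|l|l|}\hline
\multicolumn{2}{|l|}{$Z$}&$D$&$P$&$d(u)$&$\tau$&$J$\\\hline
2-30&$\mathrm{Bl}_{\text{conic}}\pr^3$&$H$&plane of the conic&$(a+1-|u-1|)^2$&$a+2$&$-53/30$\\
2-33&$\mathrm{Bl}_{\text{line}}\pr^3$&$H$&$E$&$(u+1)(a+1-u)$&$a+1$&$-7/20$\\
2-35&$\mathrm{Bl}_{\text{point}}\pr^3$&$H-E$&$E$&$(a+u)^2$&$2$&$-10/3$\\
2-35&&$2H-E$&$E$&$(a+u)^2$&$a$&$-1/30$\\
2-36&$\pr_{\pr^2}(\mathcal O\oplus\mathcal O(2))$&$\xi$&negative section&$(1+2u)^2$&$a$&$-6/5$\\
3-24&2-32 blown up in a&$(0,1)$&$E$&$\min(a(u+1),$&$a+1$&$-1/4$\\
&fiber of $\mathrm{pr}_1$&&&$\quad2(a+1-u))$&&\\
3-26&$\mathrm{Bl}_{\text{point, line}}\pr^3$&$H-E_{\rm pt}$&$E_{\rm pt}$&$(a+\min(u,1))^2$&$2$&$-17/12$\\
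3-30&$\pr_{\mathbb F_1}(\mathcal O\oplus\mathcal O(H))$ $[\pr^2]$&$\xi$&over the $(-1)$-curve&$(u+1)\min(a,a+1-u)$&$a+1$&$-23/30$\\
3-31&$\pr_{\pr^1\times\pr^1}(\mathcal O\oplus\mathcal O(1,1))$&$\xi$&negative section&$(1+u)^2$&$a$&$-2/15$\\\hline
\end{tabular}
\end{table}

\end{document}
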